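\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{$5D$ rotating regular Myers-Perry black holes in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating regular black holes are usually built by altering the mass function of a known solution, at the price of an unspecified source. We show that in five dimensions ($5D$) no source is needed. For every extremal Myers-Perry black hole, with arbitrary nonzero rotation parameters $(a,b)$, we give in closed form a nonsingular interior that solves the vacuum Einstein equations. It joins the exterior with any prescribed finite number of continuous derivatives. We prove that the resulting spacetime is geodesically complete and that its curvature invariants are bounded. The exterior, and hence the shadow, is exactly that of the Myers-Perry black hole. The construction is limited to the extremal case, and closed timelike curves occur behind the horizon.
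\end{abstract}

\maketitle

\section{Introduction}
Black holes in higher dimensions offer possibilities that are absent in four \cite{ER}. The basic rotating example is the $5D$ Myers-Perry solution of $R_{AB}=0$ \cite{MP},
\begin{eqnarray}\label{mp}
ds^2&=&-dt^2+\frac{M}{\rho^2}(dt-\nu)^2+\rho^2\Big(\frac{r^2dr^2}{\Delta}+d\theta^2\Big)\nonumber\\
&&+(r^2+a^2)\sin^2\theta\,d\phi^2+(r^2+b^2)\cos^2\theta\,d\psi^2,
\end{eqnarray}
where $\nu=a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi$ and
\begin{equation}
\Delta=(r^2+a^2)(r^2+b^2)-Mr^2,\qquad \rho^2=r^2+a^2\cos^2\theta+b^2\sin^2\theta .
\end{equation}
It is extremal when $M=(|a|+|b|)^2$, and it then has a regular horizon precisely when $ab\neq0$. Reflections of the angles allow us to take $a,b>0$. Continued analytically in $r^2$, the metric has a curvature singularity at $\rho^2=0$, first met at $r^2=-\min(a^2,b^2)$.

Attempts to remove black hole singularities go back to Bardeen \cite{Bardeen}, whose static model was later derived from nonlinear electrodynamics \cite{ABG}. Static regular black holes in $D\ge5$ are now also known as exact solutions of gravity with an infinite tower of curvature corrections \cite{BCH}. Rotation has proved harder. The usual rotating models are postulated through the Newman-Janis algorithm, and in four dimensions they violate the weak energy condition \cite{BM,NS,Torres}; see Ref.~\cite{Maeda} for a critical survey. In $5D$, Ahmed, Singh and Ghosh \cite{ASG} proposed the metric (\ref{mp}) with $M$ replaced by $Me^{-k/r^2}$, and found that the shadow becomes smaller and more distorted as $k$ grows. Their rotating metric is not derived from field equations, and they note that it may carry additional stresses. Its regularity is inferred from curvature scalars, and geodesic completeness is not examined.

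Our aim is a $5D$ rotating regular Myers-Perry black hole, with two independent rotation parameters, that is an exact solution and is provably complete. We obtain one in pure Einstein gravity, so that all energy conditions hold trivially. The starting point is that the horizon of an extremal black hole is also a Cauchy horizon for the exterior. The field equations therefore do not single out the analytic interior.

We work in Cl\'ement's class of vacuum metrics, specified by two harmonic functions \cite{Clement}. Teo and Wan \cite{TW} used it to superpose Kaluza-Klein black holes. Tomizawa, Sakamoto and Suzuki \cite{TSS} showed that it contains the extremal Myers-Perry solution and built multi-centered versions, whose singularities lie behind the horizons. Nonsingular vacuum geometries with Kaluza-Klein asymptotics are known. Examples are the wormholes of Ref.~\cite{CD}, and those dyonic black holes of Ref.~\cite{RL} in which the electric charge is large enough for the function marking the singularity to have no zero. Certain extremal branes are nonsingular as well \cite{GHT}. None of these is asymptotically Minkowskian in all directions. Nonanalytic extensions of the extreme Reissner-Nordstr\"om metric have been considered as weak solutions \cite{weak}, and finite differentiability is familiar at multi-black-hole horizons \cite{CR}. What is new here is a choice of the harmonic functions behind the horizon that removes the singularity altogether. To our knowledge this gives the first geodesically complete vacuum spacetime containing a Myers-Perry exterior.

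In Sec.~\ref{sol} we construct the solution and state the result. Sec.~\ref{prop} shows that the interior is nonsingular. In Sec.~\ref{hor} we join it to the exterior and describe the causal structure. Sec.~\ref{geo} proves geodesic completeness and determines the shadow, and Sec.~\ref{con} concludes.

\section{5D rotating regular Myers-Perry black holes}\label{sol}
Let $F$ and $G$ be harmonic functions on a domain of flat three-space, with Hodge dual $*$ and gradient $\nabla$, and set
\begin{equation}\label{data}
H=\tfrac12F^2+G,\qquad dA=*dF,\qquad dB=*dG .
\end{equation}
Wherever $H>0$, the metric
\begin{equation}\label{clem}
ds^2=\frac{\mu^2}{4}\Big[-(e^0)^2+\frac{\omega^2}{H}+H\,d{\bf x}^2\Big],\qquad
e^0=d\chi+A,\qquad \omega=dw+B+Fe^0,
\end{equation}
is Lorentzian and Ricci-flat, for any constant $\mu>0$. This is a form of Cl\'ement's solution \cite{Clement,TW,TSS}. We verify it directly, and drop the overall factor $\mu^2/4$ except when comparing with (\ref{mp}).

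Write the metric as $\bar g+N^2\omega^2$, with $N=H^{-1/2}$ and orthonormal coframe $e^0$, $e^i=H^{1/2}dx^i$, $e^4=N\omega$. Equation (\ref{data}) gives
\begin{equation}\label{FF}
\nabla^2H=|\nabla F|^2,\qquad {\cal F}\equiv d\omega=*dH+dF\wedge e^0 .
\end{equation}
The mixed components $R_{4\alpha}$ vanish because $N^3\,\bar*{\cal F}=d(e^0/H)$ is closed. The other Kaluza-Klein equations are
\begin{eqnarray}
R_{44}&=&-\frac{\bar\Box N}{N}+\frac{N^2}{4}{\cal F}_{\alpha\beta}{\cal F}^{\alpha\beta}=\frac{\nabla^2H-|\nabla F|^2}{2H^2}=0,\\
R_{\alpha\beta}&=&\Big(\bar R_{\alpha\beta}-\frac{\bar\nabla_\alpha\bar\nabla_\beta N}{N}\Big)-\frac{N^2}{2}{\cal F}_{\alpha\gamma}{\cal F}_\beta{}^{\gamma}.\label{KK}
\end{eqnarray}
Both terms of (\ref{KK}) equal $|\nabla F|^2/(2H^2)$ in the $00$ component, and both equal $(\nabla H\times\nabla F)_i/(2H^{5/2})$ in the $0i$ components. In the $ij$ components they are, respectively,
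\begin{equation}
S_{ij}+\frac{|\nabla F|^2-\nabla^2H}{2H^2}\,\delta_{ij}\quad\mbox{and}\quad S_{ij}\equiv\frac{|\nabla H|^2\delta_{ij}-\partial_iH\partial_jH}{2H^3}-\frac{\partial_iF\partial_jF}{2H^2}.
\end{equation}
Hence $R_{AB}=0$.

Now take $M=\mu^2$ in (\ref{mp}), and define
\begin{equation}
\mu=a+b,\qquad \beta=\frac{a-b}{a+b}\in(-1,1),\qquad q=\sqrt{1-\beta^2},
\end{equation}
together with the coordinates
\begin{equation}
z=\frac{r^2-ab}{\mu^2},\quad \Theta=2\theta,\quad \Phi=\psi-\phi,\quad \chi=\phi+\psi-\frac{2t}{\mu},\quad w=\frac{2t}{\mu}.
\end{equation}
Here $(\Theta,\Phi,\chi)$ are Euler angles on $S^3$, and we write $\xi=\cos\Theta$. Since $\Delta=\mu^4z^2$, the horizon is at $z=0$. We put $d{\bf x}^2=dz^2+z^2(d\Theta^2+\sin^2\Theta\,d\Phi^2)$, so that each of the ranges $z>0$ and $z<0$ is a copy of ${\mathbb R}^3\setminus\{0\}$. The extremal Myers-Perry metric is (\ref{clem}) with
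\begin{equation}\label{ext}
F_0=1+\frac1z,\qquad G_0=-\frac12+\frac{\beta\xi}{2z^2},\qquad A_0=\xi\,d\Phi,\qquad B_0=-\frac{\beta(1-\xi^2)}{2z}\,d\Phi .
\end{equation}
Indeed, with $\sigma=\sin^2\theta\,d\phi+\cos^2\theta\,d\psi$, these data give
\begin{equation}\label{H0}
z^2H_0=z+\frac{1+\beta\xi}{2}=\frac{\rho^2}{\mu^2},\qquad e^0=2\Big(\sigma-\frac{dt}{\mu}\Big),\qquad \omega=\frac{2}{z}\Big(\frac{\rho^2}{\mu^2}\,\sigma-\frac{dt-\nu}{\mu}\Big).
\end{equation}
Substitution in (\ref{clem}) yields the first line of (\ref{mp}), plus $\rho^2(\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2)-\mu^2\sigma^2+2\mu\sigma\nu$, which equals the second line. The singularity is the zero set of $H_0$, and it begins at $z=-(1-|\beta|)/2$.

We keep (\ref{ext}) for $z>0$ and change it for $z<0$. Choose a number $u_0$ with
\begin{equation}\label{u0}
0<u_0<\frac{1-|\beta|}{2},\qquad\mbox{and set}\qquad \epsilon=1-|\beta|-2u_0\in(0,1).
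\end{equation}
Then choose an even integer $n\geq2$ such that
\begin{equation}\label{cond}
\Big(1+\frac{\epsilon}{4}\Big)^{2n}\ \geq\ 2\times10^5\,\frac{n^{3/2}}{u_0^2}.
\end{equation}
All sufficiently large even $n$ qualify. For $a=b$ and $u_0=1/8$, for example, any even $n\geq70$ will do. The left side of (\ref{cond}) is at most $e^{n\epsilon/2}$, so (\ref{cond}) implies $n>20/\epsilon$.

Let $P_l=P_l(\xi)$ be the Legendre polynomials, and put
\begin{equation}
\alpha=\Big(\frac{z}{u_0}\Big)^n,\qquad \lambda=\frac{1}{1600\,n},\qquad {\cal A}_l=\frac{z(1-\xi^2)P_l'(\xi)}{l+1}\,d\Phi .
\end{equation}
The new interior, $-\infty<z<0$, is the metric (\ref{clem}) with
\begin{eqnarray}\label{int}
F&=&F_0+\alpha P_n,\qquad\ G=G_0+\Big(\frac1{u_0}-1\Big)\alpha P_n-\frac{\lambda}{2}\alpha^2P_{2n},\nonumber\\
A&=&A_0+\alpha{\cal A}_n,\qquad B=B_0+\Big(\frac1{u_0}-1\Big)\alpha{\cal A}_n-\frac{\lambda}{2}\alpha^2{\cal A}_{2n}.
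\end{eqnarray}
Legendre's equation gives $*d(z^lP_l)=d(z^l{\cal A}_l)$, so (\ref{data}) holds. The forms ${\cal A}_l$ are smooth at $\xi=\pm1$ and introduce no string singularities.

\medskip
\noindent{\bf Result.} {\it Let $a,b>0$ and $M=(a+b)^2$, and let $u_0$ and $n$ satisfy (\ref{u0}) and (\ref{cond}). Copies of the Myers-Perry exterior (\ref{ext}) and of the interior (\ref{int}) join along degenerate horizons into a spacetime with the following properties.
\begin{enumerate}
\item[(i)] The metric is of class $C^{n-2}$, is analytic away from the horizons, and satisfies $R_{AB}=0$ everywhere. It is invariant under ${\mathbb R}\times U(1)^2$.
\item[(ii)] Every timelike, null and spacelike geodesic is complete.
\item[(iii)] Every scalar polynomial in the Riemann tensor and its covariant derivatives of order at most $n-4$ is bounded.
\item[(iv)] As $n\to\infty$, the metric tends to the Myers-Perry metric on compact subsets of $z>-u_0$.
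\item[(v)] Closed timelike curves exist, but only in the interior regions.
\end{enumerate}}
\medskip

By (iv), the departure from the Myers-Perry geometry can be postponed to a radius arbitrarily close to that at which its singularity begins.

\section{Properties of the solution}\label{prop}
The metric (\ref{clem}) with the data (\ref{int}) has the commuting Killing vectors $\partial_w$, $\partial_\chi$ and $\partial_\Phi$. It is analytic and nondegenerate wherever $H>0$, so the main task is to show that $H$ never vanishes. The function $F^2$ is large at large $|z|$ except near the nodal cones of $P_n$. There the term of degree $2n$ in $G$ must take over, and it has the right sign because $P_{2n}$ is negative at every zero of $P_n$. We need a quantitative version of this fact: for even $n\geq2$ and $-1\le\xi\le1$,
\begin{equation}\label{leg}
P_n^2-\lambda P_{2n}\ \geq\ \tfrac12P_n^2+\gamma,\qquad \gamma=\frac{1}{32000\,n^{3/2}} .
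\end{equation}

To prove (\ref{leg}), we first locate the zeros $\Theta_1<\dots<\Theta_l$ of $P_l(\cos\Theta)$, for even $l$, by the classical Sturm method \cite{Szego}. The function $U=\sqrt{\sin\Theta}\,P_l$ obeys
\begin{equation}
U''+\Big[\big(l+\tfrac12\big)^2+\frac{1}{4\sin^2\Theta}\Big]U=0 .
\end{equation}
Consecutive zeros are therefore less than $\pi/(l+\frac12)$ apart. Comparison with $\sqrt\Theta\,J_0((l+\frac12)\Theta)$, whose equation has $\Theta^2$ in place of $\sin^2\Theta$, shows that $(l+\frac12)\Theta_1$ is below the first zero $2.40\ldots<4\pi/5$ of $J_0$. Counting the gaps between $\Theta_1$ and $\Theta_m$, and between $\Theta_m$ and $\Theta_{l+1-m}=\pi-\Theta_m$, we obtain
\begin{equation}\label{zeros}
\big(m-\tfrac14\big)\pi<\big(l+\tfrac12\big)\Theta_m<\big(m-\tfrac15\big)\pi,\qquad 1\le m\le l/2 .
\end{equation}
Let $\Theta_*<\pi/2$ be the $m$th zero of $P_n$. Since $(2n+\frac12)\Theta_*=2(n+\frac12)\Theta_*-\frac12\Theta_*$, Eq.~(\ref{zeros}) gives
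\begin{equation}
\big(2m-\tfrac34\big)\pi<\big(2n+\tfrac12\big)\Theta_*<\big(2m-\tfrac25\big)\pi .
\end{equation}
In the variable $(2n+\frac12)\Theta$, zero number $2m-1$ of $P_{2n}$ lies below $(2m-\frac65)\pi$, and zero number $2m$ lies above $(2m-\frac14)\pi$. Between these two zeros $P_{2n}$ is negative. Thus $P_{2n}<0$ at $\Theta_*$, and $\Theta_*$ is farther than $3\pi/(40n+10)>1/(5n)$ from every zero of $P_{2n}$. By symmetry the same holds for the zeros of $P_n$ in $(\pi/2,\pi)$.

Next we bound $|P_l|$ away from its zeros. Sonine's function
\begin{equation}
S=P_l^2+\frac{(\partial_\Theta P_l)^2}{l(l+1)}\qquad\mbox{obeys}\qquad \partial_\Theta S=-\frac{2\cot\Theta\,(\partial_\Theta P_l)^2}{l(l+1)} .
\end{equation}
Hence $S\ge P_l(0)^2=4^{-l}\binom{l}{l/2}^2\geq1/(2l)$. Wherever $P_l^2\le1/(4l)$ it follows that $|\partial_\Theta P_l|\ge\sqrt l/2$. Moving from such a point in the direction of decreasing $|P_l|$, we reach a zero within the distance $2|P_l|/\sqrt l$. So if $d$ is the distance in $\Theta$ to the nearest zero,
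\begin{equation}\label{dist}
|P_l|\geq\min\Big\{\frac{1}{2\sqrt l},\ \frac{\sqrt l}{2}\,d\Big\}.
\end{equation}
There are now two cases. Within $1/(10n)$ of a zero of $P_n$, we are at least $1/(10n)$ from the zeros of $P_{2n}$, and (\ref{dist}) gives $P_{2n}\le-1/(20\sqrt n)$. There $-\lambda P_{2n}\ge\gamma$. Everywhere else (\ref{dist}) gives $P_n^2\geq1/(400n)$, and since $|P_{2n}|\le1$ we have $\frac12P_n^2-\lambda P_{2n}\ge1/(1600n)>\gamma$. This proves (\ref{leg}).

We turn to $H$. Put $u=-z>0$, $v=u/u_0$ and $y=u\alpha P_n$, so that $\alpha=v^n$. Equations (\ref{int}) and (\ref{leg}) give
\begin{eqnarray}
2u^2H&=&1+\beta\xi-2u+2(v-1)y+u^2\alpha^2\big(P_n^2-\lambda P_{2n}\big)\nonumber\\
&\geq&\epsilon-2u_0(v-1)+2(v-1)y+\tfrac12y^2+\gamma u^2\alpha^2 .
\end{eqnarray}
The term of degree $n$ in $G$ was chosen so that the coefficient of $y$ vanishes at $v=1$. Recall that $2u_0<1$, and note that $2(v-1)y+\frac12y^2\ge-2(v-1)^2$. We consider three ranges.
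\begin{itemize}
\item For $v\le1$, we have $|2(v-1)y|\le2u_0(1-v)v^{n+1}\le1/(n+2)<\epsilon/2$.
\item For $1\le v\le1+\epsilon/4$, we have $2u_0(v-1)+2(v-1)^2\le\epsilon/4+\epsilon^2/8<\epsilon/2$.
\item For $v\geq1+\epsilon/4$, we have $2u_0(v-1)+2(v-1)^2\le3v^2\le\frac12\gamma u^2\alpha^2$, since (\ref{cond}) gives $\gamma u_0^2v^{2n}\geq6$.
\end{itemize}
In all three, $2u^2H\ge\frac12\epsilon+\frac12\gamma u^2\alpha^2$. Thus throughout the interior
\begin{equation}\label{Hpos}
H\ \geq\ \frac{\epsilon}{4z^2}+\frac{\gamma}{4}\Big(\frac{z}{u_0}\Big)^{2n}>0 ,
\end{equation}
and the singularity is absent. Combining this with $|F|\le1+1/u+\alpha$ for $z<0$, and using (\ref{H0}) for $z>0$, we find on both sides
\begin{equation}\label{bounds}
z^2H\geq\frac{\epsilon}{4},\qquad \frac{1+F^2}{H}\le C(1+|z|),
\end{equation}
with a constant $C$.

It remains to examine the curvature as $z\to-\infty$. By (\ref{data}) and (\ref{FF}), the structure functions of the coframe $(e^0,e^i,e^4)$ are constant multiples of $\partial_iF/H$ and $\partial_iH/H^{3/2}$. Cartesian derivatives of order $p$ of $F$ and $H$ are $O(u^{n-p})$ and $O(u^{2n-p})$, while $H$ is bounded below by a multiple of $u^{2n}$. The structure functions are therefore $O(u^{-n-1})$. They depend only on ${\bf x}$, and each frame derivative $H^{-1/2}\partial_i$ supplies a further factor $u^{-n-1}$. The frame components of the Riemann tensor are thus $O(u^{-2n-2})$, and those of its covariant derivatives decay faster.

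\section{Horizons and ergoregions}\label{hor}
The junction at $z=0$ is most easily studied through the inverse metric. The vectors dual to the coframe are $\partial_\chi-F\partial_w$, $H^{-1/2}(\partial_i-A_i\partial_\chi-B_i\partial_w)$ and $H^{1/2}\partial_w$. For a covector $p$ this gives
\begin{eqnarray}\label{Q}
Q\equiv z^2H\,g^{AB}p_Ap_B&=&z^2p_z^2+p_\Theta^2+\frac{(p_\Phi-A_\Phi p_\chi-B_\Phi p_w)^2}{1-\xi^2}\nonumber\\
&&+z^2\Big[\big(G^2-\tfrac14F^4\big)p_w^2+2HFp_wp_\chi-Hp_\chi^2\Big].
\end{eqnarray}
Introduce
\begin{equation}
L^2=p_\Theta^2+\frac{(p_\Phi-\xi p_\chi)^2}{1-\xi^2},\qquad Z=p_w-p_\chi-\beta p_\Phi,\qquad \Pi=\frac{q\,p_w}{2z^2}+\frac{Z}{qz}.
\end{equation}
The form $L^2$ is smooth on $S^3$, because $L^2+p_\chi^2$ is the inverse of a round metric. We define $W$ by
\begin{equation}\label{QW}
Q=z^2(p_z^2-\Pi^2)+L^2+W .
\end{equation}
Inserting the Myers-Perry data (\ref{ext}) in (\ref{Q}), all negative powers of $z$ cancel from $W$, and
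\begin{equation}\label{W0}
W_0=\frac{Z^2}{q^2}+p_\chi^2-\Big(z+\frac{3+\beta\xi}{2}\Big)(p_w-p_\chi)^2 .
\end{equation}
In the interior, the corrections to $F$ and $G$ are polynomials in $(z,\xi)$ divisible by $z^n$. Those to $A_\Phi$ and $B_\Phi$ are divisible by $z^{n+1}(1-\xi^2)$. The functions $F_0$ and $B_0$ have simple poles at $z=0$, and $G_0$ has at most a double pole. The lowest power of $z$ in $W-W_0$ therefore comes from $z^2F^4$, and
\begin{equation}\label{diff}
W-W_0=z^{n-1}W_1,\qquad z^2H-z^2H_0=z^{n+1}h_1\qquad(z<0).
\end{equation}
Here $h_1$ is a polynomial in $(z,\xi)$, and $W_1$ is a quadratic form in $(p_w,p_\chi,p_\Phi)$ with such polynomials as coefficients.

As for the analytic extension \cite{TSS}, we pass to ingoing $(+)$ and outgoing $(-)$ coordinates,
\begin{equation}\label{charts}
w_\pm=w\pm\Big(\frac{\ln|z|}{q}-\frac{q}{2z}\Big),\qquad \chi_\pm=\chi\mp\frac{\ln|z|}{q},\qquad \Phi_\pm=\Phi\mp\frac{\beta\ln|z|}{q}.
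\end{equation}
The momentum conjugate to $z$ becomes $p_\pm=p_z\mp\Pi$, and the other momenta are unchanged. Hence
\begin{equation}\label{Qpm}
Q=z^2p_\pm^2\pm2\Big(\frac{q\,p_w}{2}+\frac{zZ}{q}\Big)p_\pm+L^2+W .
\end{equation}
By (\ref{W0}), (\ref{diff}) and (\ref{bounds}), the inverse metric $Q/(z^2H)$ is of class $C^{n-2}$ on the whole chart ${\mathbb R}_{w_\pm}\times{\mathbb R}_z\times S^3$. It is nondegenerate at $z=0$, since (\ref{charts}) has unit Jacobian and $\sqrt{-g}=z^2H\sin\Theta$. The Ricci tensor is continuous, so it vanishes at $z=0$ too.

Now take exterior regions $E_i$ and interior regions $I_i$, $i\in{\mathbb Z}$. Join $E_i$ to $I_i$ with a $(+)$ chart, and $I_i$ to $E_{i+1}$ with a $(-)$ chart. This is the chain familiar from the extreme Kerr solution \cite{Carter}. It is Hausdorff, because $w_+-w_-$ diverges as $z\to0$, so that no sequence approaches horizon points in two different charts. The function $z$ and the three Killing vectors are globally defined. This proves (i).

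The scalars in (iii) are continuous functions of $(z,\xi)$. They decay as $z\to+\infty$, where the metric is Myers-Perry, and as $z\to-\infty$ by Sec.~\ref{prop}. This proves (iii). Each term of (\ref{diff}) is a power $(z/u_0)^{p}$ with $p\ge n-1$, with a coefficient that grows at most polynomially in $n$. This proves (iv).

At $z=0$, Eq.~(\ref{Qpm}) shows that the gradient of $z$ is $\pm q/(2z^2H)$ times $\partial_w$. The norm $1/H$ of $\partial_w$ has a double zero there. Each surface $z=0$ is thus a degenerate Killing horizon. Its angular velocities $\Omega_\phi=\Omega_\psi=1/\mu$, its area $2\pi^2\mu^2\sqrt{ab}$, and the exterior ergoregion $0<z<(1-\beta\xi)/2$ are those of the Myers-Perry black hole.

For $p=dw$, Eqs.~(\ref{QW}) and (\ref{W0}) give
\begin{equation}
Q=-\frac{q^2}{4z^2}-\frac1z-z-\frac{3+\beta\xi}{2}<0\qquad(z>0),
\end{equation}
so $w$ is a time function in each exterior. The form $dw$ is also timelike just inside the horizon. In either chart, and from either side, $-z^2g^{AB}\partial_Bw$ tends to a positive multiple of $\partial_w$ as $z\to0$. We may therefore orient time so that $\partial_w$ is future directed on all horizons. Future directed timelike curves then cross them only in the order $E_i\to I_i\to E_{i+1}$. Nothing that enters $I_i$ returns to $E_i$, and a closed timelike curve must lie inside a single $I_i$.

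Such curves do exist. The orbits of $\partial_\chi$ are circles, and
\begin{equation}
g_{\chi\chi}=\frac{F^2}{H}-1 .
\end{equation}
The average of $F$ over the sphere $z=-1$ is zero, so $F$ vanishes somewhere on it, and there $g_{\chi\chi}=-1$. This proves (v). By the mean value theorem, the same argument applies to any nonsingular interior of the form (\ref{clem}) in which $F-F_0$ is harmonic on ${\mathbb R}^3$ and vanishes at the origin. Within that class the closed timelike curves cannot be avoided. They also explain why the singularity theorems of Penrose and of Hawking and Penrose \cite{HP}, which assume global hyperbolicity and chronology respectively, do not apply.

\section{Geodesics and black hole shadow}\label{geo}
Consider a geodesic with affine parameter $s$ and constant norm $\kappa=g_{AB}\dot x^A\dot x^B$. The momenta $p_w$, $p_\chi$ and $p_\Phi$ are conserved. In the parameter $\tau$ defined by $ds=z^2H\,d\tau$, the motion is generated by the Hamiltonian $\frac12(Q-\kappa z^2H)$ on its zero level. We shall not need the Hamilton-Jacobi equation to separate in the interior. Suppose that the geodesic is defined on $0\le s<s_*<\infty$. We show that it extends beyond $s_*$.

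First, $z$ stays bounded. For $z\ne0$ the normalization condition reads
\begin{equation}
|\dot{\bf x}|^2=\frac{(p_\chi-Fp_w)^2+\kappa}{H}-p_w^2 .
\end{equation}
By (\ref{bounds}) this gives $\dot z^2\le C'(1+|z|)$, which extends to $z=0$ by continuity. So $z$ is bounded and Lipschitz, and it has a limit $z_*$ as $s\to s_*$.

Second, the angular momenta stay bounded. In every chart, Hamilton's equations give
\begin{equation}\label{Ldot}
\frac{dL^2}{d\tau}=-p_\Theta\,\partial_\Theta\big(W-\kappa z^2H\big).
\end{equation}
On either side of the horizon $W$ and $z^2H$ are polynomials in $(z,\xi)$. Since $|p_\Theta|\le L$ and $z^2H\ge\epsilon/4$, it follows that $|dL^2/ds|\le C''(1+L^2)$. Hence $L$ is bounded.

Third, we control the radial momentum. The quantity $Y=z^2H\dot z=z^2p_\pm\pm z^2\Pi$ obeys
\begin{equation}\label{radial}
Y^2=\Big(\frac{q\,p_w}{2}+\frac{zZ}{q}\Big)^2-z^2\big(L^2+W-\kappa z^2H\big),
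\end{equation}
and the last bracket is bounded. There are three cases.
\begin{itemize}
\item If $z_*\neq0$, the geodesic ends up in a single region, and $p_z=Y/z^2$ is bounded near $s_*$.
\item If $z_*=0$ and $p_w\ne0$, then $|Y|\to q|p_w|/2>0$. Near $s_*$, therefore, $Y$ has a fixed sign and $z$ is strictly monotonic, so the geodesic again ends up in a single region. By (\ref{radial}), $Y=\pm z^2\Pi+O(z^2)$ for one fixed choice of sign. The region belongs to a chart of that sign, in which $p_\pm=(Y\mp z^2\Pi)/z^2$ is bounded.
\item If $z_*=0$ and $p_w=0$, then (\ref{radial}) gives $|\dot z|\le C'''|z|$. This forces $z\equiv0$, so the geodesic lies in one horizon. There (\ref{Qpm}) gives $dp_\pm/d\tau=\mp(Z/q)\,p_\pm+O(1)$. The equation is linear in $p_\pm$, so $p_\pm$ is bounded.
\end{itemize}
In each case the geodesic finally remains in one chart, with $z$ in a compact subset of its range and with all momenta bounded. The metric is independent of the time coordinate of that chart. The velocity is therefore bounded, and so is the time coordinate itself. The tangent vector stays in a compact subset of the tangent bundle, and the geodesic extends beyond $s_*$. The same argument applies to decreasing $s$, which proves (ii). In particular, the spacetime has no parallelly propagated curvature singularity and no conical singularity.

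The shadow follows from the same equations. Take a photon ($\kappa=0$) in an exterior region, and normalize its energy by $p_\chi-p_w=1$. By (\ref{W0}) and (\ref{Ldot}), the Carter constant
\begin{equation}
{\cal K}=L^2+p_\chi^2-\tfrac12\beta\xi
\end{equation}
is conserved, and (\ref{radial}) becomes
\begin{equation}\label{cubic}
Y^2={\cal R}(z)=z^3+\big(\tfrac32-{\cal K}\big)z^2+(1-p_\chi)(1+\beta p_\Phi)\,z+\frac{q^2}{4}(1-p_\chi)^2 .
\end{equation}
A photon arriving from infinity is scattered back if the largest zero of ${\cal R}$ is positive and simple. If ${\cal R}>0$ for all $z\ge0$, it crosses the horizon, and by Sec.~\ref{hor} it never returns to the same exterior. The edge of the shadow is generated by the spherical photon orbits, ${\cal R}={\cal R}'=0$.

Equation (\ref{cubic}) is the known Myers-Perry radial potential \cite{FS} at extremality, and it contains neither $u_0$ nor $n$. For all $a$, $b$ and all inclinations, the shadow therefore coincides with the Myers-Perry shadow \cite{shadow}. The shrinking and distortion found in Ref.~\cite{ASG} reflect the change of the exterior metric in that model. They are not a necessary consequence of removing the singularity.

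\section{Conclusion}\label{con}
We have constructed $5D$ rotating regular black holes that solve the vacuum Einstein equations exactly. They have two independent rotation parameters $(a,b)$, and their exterior is the extremal Myers-Perry exterior. Behind the horizon, harmonic polynomials of degrees $n$ and $2n$ keep the function $H$ positive. Where the analytic extension is singular, the new interior continues to an infinite end along which the curvature decays. All geodesics are complete. No nonlinear electrodynamics, modification of gravity or violation of an energy condition is involved.

The result has three limitations. It covers only extremal black holes, because the flat three-dimensional base is special to that case, whereas the postulated metric of Ref.~\cite{ASG} also describes nonextremal ones. The horizon is $C^{n-2}$ with $n$ arbitrarily large, but the method cannot make it $C^\infty$, since a harmonic function vanishing to infinite order at a point is zero. Finally, the interior contains closed timelike curves, although they have no influence on the exterior from which it is entered. We have not studied stability or formation by collapse. Whether a nonextremal Myers-Perry black hole has a complete vacuum extension remains open.

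\end{document}
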